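\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Prym varieties of higher degree covers as quotients of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Prym variety of a finite cover $X \to Y$ of complex curves is a quotient of the Jacobian of $X$. We show that it is not a quotient of any Jacobian of smaller dimension in two situations. The first is that of a very general cyclic cover of prime degree $p \geq 7$ with at least five branch points, over a base of any genus. The second is that of a very general cover of any degree at least $7$, with arbitrary monodromy, over a base whose genus is large in terms of the degree and the number of branch points. We also treat cyclic covers of degrees $3$ and $5$ with enough branch points. The proofs compare the non-archimedean uniformization of a degenerating Prym variety with that of a Jacobian dominating it.
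\end{abstract}

\maketitle

\section{Introduction}

Let $X \to Y$ be a finite morphism of degree $d \geq 2$ between smooth connected projective complex curves. We write $h$ for the genus of $Y$, $r$ for the number of branch points, and $P$ for the \emph{Prym variety}, the identity component of the kernel of the norm map $J(X) \to J(Y)$. Our aim is to find the smallest dimension of a Jacobian that surjects onto $P$ when the cover is very general. The results are stated in \S\ref{sec main}, after some preliminaries.

\subsection{Abelian varieties as quotients of Jacobians}

For an abelian variety $A$, let $g_{\min}(A)$ be the least genus of a smooth connected projective curve whose Jacobian surjects onto $A$. If $A$ is simple, this is the least geometric genus of a curve on $A$. We also write $\mu(A)$ for the least dimension of a product of Jacobians having $A$ as an isogeny factor. For a Prym variety we have
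\begin{equation} \label{eq trivial}
g(X) - h = \dim P \leq \mu(P) \leq g_{\min}(P) \leq g(X).
\end{equation}

Earlier work on $g_{\min}(P)$ deals mostly with double covers. A very general principally polarized abelian variety of dimension $4$ or $5$ is the Prym variety of an \'etale double cover, and for it the upper bound in (\ref{eq trivial}) is attained \cite{BCV, Pi}. Naranjo and Pirola \cite{NP} studied the genus of curves on generic Prym varieties of \'etale double covers. Marcucci and Pirola \cite{MP} showed that a very general Prym variety of dimension at least $4$ of a ramified double cover is not isogenous to a Jacobian. For cyclic covers of higher degree, the bounds $\dim P \leq g_{\min}(P) \leq g(X)$ are recorded in the recent problem list \cite[\S5]{list}, which asks about $g_{\min}$ for special families of abelian varieties, among them the Prym varieties of certain cyclic triple covers. We know of no earlier determination of $g_{\min}(P)$ for covers of a fixed degree $d \geq 3$ and unbounded base genus.

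\subsection{Families of covers} \label{sec families}

Let $W \to Y$ be the Galois closure of $X \to Y$, with group $G$, and write $X = W/H$. Let $e_H, e_G \in \qq[G]$ be the idempotents that average over $H$ and $G$, and put $e = e_H - e_G$. Then $P$ is isogenous to $eJ(W)$, and the right ideal $e\qq[G]$ has dimension $d - 1$.

A \emph{family} $\HH$ consists of all covers of one topological type. It is parametrized by an irreducible variety over $\bar{\qq}$. A member of $\HH$ over an algebraically closed extension of $\bar{\qq}$ is \emph{generic} if $Y$, marked by the branch points, lies over the generic point of $M_{h, r}$. A very general complex member is generic. The invariants $\mu$ and $g_{\min}$ do not change under extension of algebraically closed fields, so they take the same values on the Prym varieties of all generic members.

The \emph{stabilization} of $\HH$ is the family obtained by adding to $Y$ a handle over which the cover is trivial. This raises $h$ by $1$ and $\dim P$ by $d - 1$, and it leaves $G$, $H$ and $r$ unchanged.

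\subsection{Main results} \label{sec main}

The first result concerns cyclic covers with arbitrary local monodromies.

\begin{thm} \label{thm cyclic}
Let $p$ be an odd prime, and let $X \to Y$ be a very general member of a family of cyclic covers of degree $p$ with $(p - 1)(r - 2) \geq 14$. If $p = 3$, assume that $r > 3h$; if $p = 5$, assume that $2r > h + 4$. Then $\mu(P) = g_{\min}(P) = g(X)$.
\end{thm}

The second allows any monodromy group and includes \'etale covers.

\begin{thm} \label{thm general}
For all $d \geq 7$ and $r \geq 0$ there is an integer $h_0(d, r)$ with the following property. If $X \to Y$ is a very general member of any family of covers of degree $d$ with $r$ branch points and $h \geq h_0(d, r)$, then $\mu(P) = g_{\min}(P) = g(X)$.
\end{thm}

Applying the first theorem for $r \geq 5$ and the second for $r \leq 4$ gives the following.

\begin{cor}
For each prime $p \geq 7$, the equality $g_{\min}(P) = g(X)$ holds for the very general member of all but finitely many families of cyclic covers of degree $p$.
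\end{cor}

\begin{rmk}
We comment on the range of these statements.
\begin{enumerate}[(a)]
\item For $p \geq 17$, Theorem \ref{thm cyclic} applies to every family with $r \geq 3$. It cannot be extended to $r = 2$ as stated. When $h = 1$ and $r = 2$, the curve $X$ is a dihedral cover of the line and $P$ is isogenous to the square of a Jacobian, so $\mu(P) = g(X) - 1$.
\item We do not settle the degrees $3 \leq d \leq 6$, apart from the cases in Theorem \ref{thm cyclic}. The obstacle is the constant $5/6$ in the inequality of Xiao recalled in \S\ref{sec xiao}. For cyclic triple covers of plane quartics, Theorem \ref{thm cyclic} applies to the very general cover with $r \geq 10$. We make no claim about the particular family of \cite[Problem 31]{list}.
\end{enumerate}
\end{rmk}

\subsection{Outline of the paper}

In \S\ref{sec background} we recall the uniformization of abelian varieties and Xiao's inequality. In \S\ref{sec divisors} we study divisors on a fixed curve whose class is the image of a difference of two generic points on another curve. Such divisors arise in \S\ref{sec degeneration}, where we pinch a trivial handle of $Y$ and follow a curve whose Jacobian contains $P$. We prove Theorem \ref{thm cyclic} in \S\ref{sec cyclic} and Theorem \ref{thm general} in \S\ref{sec general}, in each case by comparing base genus $h$ with base genus $h - 1$.

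The idea of comparing the extension classes of two degenerations, and of recovering a curve from its surface of differences, is due to Bardelli and Pirola \cite{BP}; see also \cite{Ma, MP}. Monodromy pairings are used to obstruct the existence of curves in \cite{EGS}. The description of a period lattice and its pairing as $\zz[\zeta_p]$-equivariant objects, which we need for a single orbit of nodes, is worked out for totally degenerate superelliptic curves in \cite{Ye}.

\section{Background on uniformization and on fibrations} \label{sec background}

From now on all fields have characteristic $0$. We work with abelian varieties up to isogeny, and we write $\Hom^0$ and $\End^0$ for groups of homomorphisms tensored with $\qq$.

\subsection{Period lattices and the monodromy pairing} \label{sec uniformization}

Let $L$ be an algebraically closed field and let $K$ be an algebraic closure of $L((\varpi))$. An abelian variety $A/K$ is analytically the quotient by a lattice of a semi-abelian variety whose abelian part has good reduction. Write $\Lambda(A)$ for this lattice tensored with $\qq$, and $A_0/L$ for the reduction of the abelian part. Projecting and reducing gives a linear map
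\[
c_A : \Lambda(A) \to A_0(L) \otimes \qq.
\]
We use the following standard facts, for which see \cite{BL} and \cite[Chapters II, III]{FC}.

The assignments $A \mapsto \Lambda(A)$ and $A \mapsto A_0$ are covariant additive functors, so they are exact on the isogeny category. The map $c_A$ is natural, and $\dim A = \dim \Lambda(A) + \dim A_0$. A polarization of $A$ defines a positive definite symmetric form on $\Lambda(A)$, the \emph{monodromy pairing}. This form is compatible with pullback of polarizations, and the adjoint of an endomorphism with respect to it is given by the Rosati involution.

\subsection{Jacobians} \label{sec jacobians}

Let $C/K$ be a smooth projective curve. We allow $C$ to be disconnected, in which case $J(C)$ is the product of the Jacobians of its components and $g(C) = \dim J(C)$. Let $\Gamma$ be the dual graph of a semistable reduction of $C$. We identify the vertices of $\Gamma$ with the normalizations $Z$ of the irreducible components, and the half-edges at $Z$ with the points of $Z$ that lie over nodes. The coefficients of a cycle $\gamma \in H_1(\Gamma, \qq)$ on the half-edges leaving $Z$ form a $\qq$-divisor $D_Z(\gamma)$ of degree $0$. Up to a sign convention, we have
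\begin{equation} \label{eq jacobian}
\Lambda(J(C)) = H_1(\Gamma, \qq), \qquad J(C)_0 = \prod_Z J(Z), \qquad c_{J(C)}(\gamma) = \big([D_Z(\gamma)]\big)_Z.
\end{equation}
The monodromy pairing of the principal polarization is induced by a form on $1$-chains for which distinct edges are orthogonal. See \cite[\S12]{SGA} and \cite[\S9.2]{BLR}.

Two half-edges at $Z$ are said to be in the same \emph{class} if they lie in the same connected component of the topological space $\Gamma \smallsetminus \{Z\}$. The image of $D_Z$ consists of the $\qq$-divisors that are supported on the half-edges and have degree $0$ on each class. A class of size $j \geq 2$ therefore contributes $j - 1 \geq j/2$ to the rank of $D_Z$. In particular, at most $2\dim H_1(\Gamma, \qq)$ points of $Z$ occur in the divisors $D_Z(\gamma)$.

\subsection{Curves whose Jacobian has a large constant factor} \label{sec xiao}

Xiao \cite{Xi} proved that for a non-isotrivial fibration of a smooth projective surface over a curve, with fibres of genus $g \geq 2$, the fixed part of the relative Jacobian has dimension at most $(5g + 1)/6$. We use this in the following form.

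\begin{lemma} \label{lemma xiao}
Let $L/k$ be an extension of algebraically closed fields of finite transcendence degree, and let $Z/L$ be a smooth connected projective curve. Suppose that $J(Z)$ has an isogeny factor of dimension $q$ which is defined over $k$, with $q > 5(g(Z) - q) + 1$. Then $Z$ is defined over $k$.
\end{lemma}

\begin{proof}
We have $g(Z) \geq q \geq 2$. Suppose that some coordinate of the moduli point of $Z$ is not in $k$. Complete it to a transcendence basis, and let $k'$ be the algebraic closure in $L$ of the field generated over $k$ by the other elements of the basis. Then $Z$ is the geometric generic fibre of a non-isotrivial fibration over a $k'$-curve. Its fixed part has dimension at least $q > (5g(Z) + 1)/6$, a contradiction.
\end{proof}

\section{Divisors that depend on two generic points} \label{sec divisors}

Let $W_0$ and $Z$ be smooth connected projective curves of positive genus over an algebraically closed field $k$. Let $(w, w')$ be the generic point of $W_0 \times W_0$, let $L$ be an algebraic closure of $k(w, w')$, and let $L_w, L_{w'} \subset L$ be the algebraic closures of $k(w)$ and $k(w')$. We say that $a \in Z(L)$ \emph{depends on $w$} if $a \notin Z(L_{w'})$, and symmetrically for $w'$. This section is about relations
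\begin{equation} \label{eq relation}
\Big[\sum_j c_j a_j\Big] = \alpha[w - w'] \quad \text{in } J(Z)(L) \otimes \qq.
\end{equation}
Here the $a_j \in Z(L)$ are distinct, the $c_j$ are nonzero rational numbers with sum $0$, and $\alpha \in \Hom^0(J(W_0), J(Z))$. Such an $\alpha$ is automatically defined over $k$. It induces a map $\alpha^* : H^0(Z, \Omega^1) \to H^0(W_0, \Omega^1)$ whose rank is the dimension of the image of $\alpha$. Let $I$ be the set of indices $j$ such that $a_j$ depends on $w$.

Choose nonconstant functions $s \in k(W_0)$ and $t \in k(Z)$. Let $\partial, \partial'$ be the derivations of $L/k$ given by partial differentiation with respect to $s(w)$ and $s(w')$. They commute, and their kernels are $L_{w'}$ and $L_w$ respectively.

Recall that by Riemann--Roch, an effective divisor $D$ with $h^0(D) = 1$ imposes independent conditions on holomorphic differentials. This applies whenever $\deg D$ is less than the gonality $\gon(Z)$.

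\begin{lemma} \label{lemma differentiate}
Assume (\ref{eq relation}), and put $t_j = t(a_j)$ for $j \in I$.
\begin{enumerate}[(a)]
\item For every $\omega \in H^0(Z, \Omega^1)$ we have
\begin{equation} \label{eq derivative}
\sum_{j \in I} c_j \, (\partial t_j) \, \frac{\omega}{dt}(a_j) = \frac{\alpha^*\omega}{ds}(w).
\end{equation}
In particular, $\alpha[w - w'] = 0$ implies $\alpha = 0$.
\item If $h^0(2\sum_{j \in I} a_j) = 1$, then $a_j \in Z(L_w)$ for all $j \in I$, and $\sum_{j \in I} c_j a_j^*\omega = w^*\alpha^*\omega$ in $\Omega^1_{L_w/k}$ for every $\omega$.
\end{enumerate}
The same statements hold with $w$ and $w'$ exchanged and $\alpha$ replaced by $-\alpha$.
\end{lemma}

\begin{proof}
Pulling back an invariant differential is an additive map $J(Z)(L) \to \Omega^1_{L/k}$. Hence $\sum_j c_j a_j^*\omega = w^*\alpha^*\omega - w'^*\alpha^*\omega$, and contracting with $\partial$ gives (a).

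Now write $f = \omega/dt$ and apply $\partial'$ to (\ref{eq derivative}). The right side lies in $L_w$, so
\[
\sum_{j \in I} c_j \Big( (\partial t_j)(\partial' t_j) \frac{df}{dt}(a_j) + (\partial'\partial t_j) f(a_j) \Big) = 0
\]
for all $\omega$. Under the hypothesis of (b), all coefficients of this relation vanish. Since $\partial t_j \neq 0$, we get $\partial' t_j = 0$, that is, $a_j \in Z(L_w)$. The last identity follows from (a), because $\Omega^1_{L_w/k}$ is one-dimensional over $L_w$.
\end{proof}

We first apply this to a divisor with only two points.

\begin{prop} \label{prop difference}
Suppose that $g(Z) \geq 4$, that $\alpha^*$ has rank at least $2$, and that $[a - b] = \alpha[w - w']$ with $a, b \in Z(L)$. Then one of $a, b$ lies in $Z(L_w) \smallsetminus Z(k)$ and the other lies in $Z(L_{w'}) \smallsetminus Z(k)$. Moreover, $\alpha = \pm\varphi_*$ for a nonconstant morphism $\varphi : W_0 \to Z$.
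\end{prop}

\begin{proof}
Since $\alpha^*$ has rank at least $2$, evaluation at $w$ and evaluation at $w'$ are linearly independent on its image. The forms $a^*\omega - b^*\omega = w^*\alpha^*\omega - w'^*\alpha^*\omega$ therefore span $\Omega^1_{L/k}$, so $(a, b)$ is a generic point of $Z \times Z$. As $g(Z) \geq 4$ and the characteristic is $0$, this gives $h^0(2a + 2b) = 1$. By Lemma \ref{lemma differentiate}(b), neither point depends on both $w$ and $w'$, and the first assertion follows.

After possibly exchanging $a$ with $b$ and $\alpha$ with $-\alpha$, we have $a \in Z(L_w)$ and $a^*\omega = w^*\alpha^*\omega$ for all $\omega$. For $\tau \in \Gal(L_w/k(w))$ this gives $(\tau a)^*\omega = a^*\omega$. Thus $\tau a$ and $a$ have the same canonical image. They are not exchanged by a hyperelliptic involution, since that would change the sign of $a^*\omega$. Hence $\tau a = a$. So $a = \varphi(w)$ for a nonconstant morphism $\varphi$, and $\varphi^* = \alpha^*$.
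\end{proof}

For divisors with more points we need to know that $Z$ has large gonality. The next proposition deduces this from the corresponding property of $W_0$.

\begin{prop} \label{prop gonality}
Assume (\ref{eq relation}) with $\#I \leq M$. Let $q$ be the rank of $\alpha^*$ and let $\kappa = \gon(Z)$. If $q/\kappa > 2M$, then
\[
\gon(W_0) \leq \frac{M(2g(W_0) - 2)}{q/\kappa - 2M}.
\]
\end{prop}

\begin{proof}
Take $t$ of degree $\kappa$. The bundle $t_*\Omega^1_Z$ on the projective line is a sum of $\kappa$ line bundles, so $H^0(Z, \Omega^1)$ is spanned by at most $\kappa$ chains of the form $\omega, t\omega, \dots, t^l\omega$. For one such chain, the forms $z_\nu = \alpha^*(t^\nu\omega)$ with $0 \leq \nu \leq l$ span a space of dimension at least $q/\kappa$. In particular they are not all zero, and $l + 1 \geq q/\kappa$.

Identify $k(W_0)$ with $k(w)$. In (\ref{eq derivative}), collect the terms with equal $t_j$, discard those that vanish, and renumber. This gives
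\[
z_\nu/ds = \sum_{j = 1}^{u} \beta_j t_j^\nu \qquad (0 \leq \nu \leq l),
\]
with $1 \leq u \leq M$, with $\beta_j \in L^\times$, and with distinct $t_j \in L \smallsetminus k$.

Put $n = l - 2u + 2$, so that $n > q/\kappa - 2M > 0$. For $0 \leq \nu \leq n$, consider the Hankel matrix $R_\nu = (z_{\nu + i + i'})_{0 \leq i, i' < u}$. If $V$ is the Vandermonde matrix $(t_j^i)$, then $R_\nu/ds = V \mathrm{diag}(\beta_j t_j^\nu) V^{\mathsf{T}}$. Hence $\det R_0 \neq 0$, and
\[
F_\nu(T) := \prod_{j = 1}^u (T - t_j^\nu) = \frac{\det(TR_0 - R_\nu)}{\det R_0} \in k(W_0)[T].
\]

For a monic $F \in k(W_0)[T]$, let $\hgt(F)$ be the degree of the least common pole divisor of its coefficients. Gauss's lemma, applied at each place of $k(W_0)$, gives $\hgt(F_n) = n \, \hgt(F_1)$. The coefficients of $F_n$ are quotients of holomorphic $u$-differentials by the single holomorphic $u$-differential $\det R_0$, so $\hgt(F_n) \leq u(2g(W_0) - 2)$. Finally, the roots of $F_1$ are not in $k$, so $F_1$ has a nonconstant coefficient. This coefficient is a function on $W_0$ of degree at most $\hgt(F_1) \leq u(2g(W_0) - 2)/n$.
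\end{proof}

\section{Pinching a trivial handle} \label{sec degeneration}

Fix a family $\HH_{h_1}$ of base genus $h_1$, with $h_1 \geq 2$ or $r \geq 3$, whose Prym varieties are nonzero. Let $\HH_h$, for $h > h_1$, be its successive stabilizations. Write $P_h$ for the Prym variety of a generic member of $\HH_h$, and put
\[
n_h = \dim P_h, \qquad b_h = \mu(P_h) - n_h.
\]
By (\ref{eq trivial}) we have $0 \leq b_h \leq h$, and both theorems assert that $b_h = h$.

\subsection{The degenerating Prym variety} \label{sec prym}

Let $h > h_1$, and let $W_0 \to Y_0$ be the Galois closure of a generic member of $\HH_{h - 1}$ over an algebraically closed field $k$. Take $w, w', L$ as in \S\ref{sec divisors}, and let $y, y' \in Y_0(L)$ be the images of $w, w'$. Glue $gw$ to $gw'$ for every $g \in G$, and glue $y$ to $y'$. The result is a $G$-cover of nodal curves over $L$ which is \'etale over the node. A smoothing of the marked base curve over $L[[\varpi]]$ therefore lifts to a smoothing of the cover. Let $W \to Y$ be its fibre over the field $K$ of \S\ref{sec uniformization}.

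The topological type of the smoothing does not depend on the positions of the two glued points. Taking them close together shows that $W/H \to Y$ belongs to $\HH_h$. It is a generic member, because its moduli point lies in $M_{h, r}$ and specializes to the generic point of a boundary divisor.

The dual graph of the reduction of $W$ has one vertex and one loop for each $g \in G$. By (\ref{eq jacobian}), the Prym variety $P = eJ(W)$ satisfies
\begin{equation} \label{eq prym}
\Lambda(P) = e\qq[G], \qquad c_P(\lambda) = \lambda[w - w'].
\end{equation}
The abelian part of its reduction is $eJ(W_0) = P_{h - 1}$, which we denote by $Q$. We regard each $\lambda \in \Lambda(P)$ as an element of $\Hom^0(J(W_0), Q)$.

\begin{prop} \label{prop factors}
We have the following.
\begin{enumerate}[(a)]
\item If the covers are cyclic of odd prime degree $p$, then $\End^0(P_h) = \qq(\zeta_p)$ for all $h > h_1$. In particular $P_h$ is simple.
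\item If $h_1 \geq 2$, then every nonzero isogeny factor of $P_h$ has dimension at least $h - h_1 + 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u \in \End^0(P)$ induce $u_\Lambda$ on $\Lambda(P)$ and $u_0$ on $Q$. By (\ref{eq prym}) we have $u_0\lambda[w - w'] = u_\Lambda(\lambda)[w - w']$. Lemma \ref{lemma differentiate}(a) then gives
\begin{equation} \label{eq endomorphism}
u_0 \circ \lambda = u_\Lambda(\lambda) \quad \text{in } \Hom^0(J(W_0), Q), \text{ for all } \lambda \in \Lambda(P).
\end{equation}

In case (a), $\Lambda(P)$ is the field $\qq(\zeta_p)$ with identity element $e$, and it acts faithfully on $Q \neq 0$. Taking $\lambda = e$ in (\ref{eq endomorphism}) shows that $u_0$ is multiplication by $\xi = u_\Lambda(e)$. Then (\ref{eq endomorphism}) gives $u_\Lambda(\lambda) = \xi\lambda$ for all $\lambda$. Thus $u - \xi$ induces zero on both $\Lambda(P)$ and $Q$, and its image has dimension $0$.

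In case (b), $\qq[G]$ acts faithfully on $J(W_0)$ by the Chevalley--Weil formula, since $g(Y_0) \geq 2$. So (\ref{eq endomorphism}) shows that $u_0 = 0$ if and only if $u_\Lambda = 0$. If $u$ is a nonzero idempotent, then both are nonzero, and $\dim uP \geq 1 + \dim u_0Q$. The claim follows by induction on $h$, the case $h = h_1$ being trivial.
\end{proof}

\subsection{A Jacobian containing the Prym variety} \label{sec setup}

Choose a smooth projective curve $C/K$, possibly disconnected, with $g(C) = n_h + b_h$ and with a homomorphism $\iota : P \to J(C)$ having finite kernel. Let $\Gamma$ be its dual graph, as in \S\ref{sec jacobians}. The map $\iota$ embeds $\Lambda(P)$ in $H_1(\Gamma, \qq)$, so we may write
\[
\dim H_1(\Gamma, \qq) = d - 1 + \delta, \qquad \delta \geq 0.
\]
It also induces a homomorphism $(\iota_Z)_Z : Q \to \prod_Z J(Z)$ with finite kernel. Put $q_Z = \dim \iota_Z(Q)$, and call $Z$ \emph{active} if $q_Z > 0$. We have $\sum_Z g(Z) = n_{h - 1} + b_h - \delta$ and $\sum_Z q_Z \geq n_{h - 1}$. Therefore
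\begin{equation} \label{eq budget}
b_{h - 1} \leq b_h - \delta, \qquad \sum_Z (g(Z) - q_Z) \leq b_h - \delta.
\end{equation}
Naturality of the maps $c_A$ gives, for every vertex $Z$ and every $\lambda \in \Lambda(P)$,
\begin{equation} \label{eq key}
[D_Z(\iota\lambda)] = \iota_Z\lambda[w - w'].
\end{equation}
The factor $\iota_Z(Q)$ is defined over $k$ up to isogeny. So if $q_Z > 5(g(Z) - q_Z) + 1$, then $Z$ is defined over $k$ by Lemma \ref{lemma xiao}, and (\ref{eq key}) is a relation of the form (\ref{eq relation}).

\section{Proof of Theorem \ref{thm cyclic}} \label{sec cyclic}

The topological type of a cyclic cover is determined by the base genus and the local monodromies \cite{Ni}. We may therefore apply \S\ref{sec degeneration} with $h_1 = 0$. Here $W = X$, $\Lambda(P) = \qq(\zeta)$ with $\zeta = \zeta_p$, and
\[
n_j = n_0 + (p - 1)j, \qquad n_0 = \tfrac{1}{2}(p - 1)(r - 2) \geq 7.
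\]
The hypotheses of the theorem imply that
\begin{equation} \label{eq numerical}
n_j > 5j + 1 \qquad (0 \leq j \leq h - 1).
\end{equation}

We have $b_0 = 0$, and we argue by induction on $h$. Assume that $h \geq 1$ and $b_{h - 1} = h - 1$, and suppose for a contradiction that $b_h \leq h - 1$. By (\ref{eq budget}) we get $b_h = h - 1$ and $\delta = 0$. Thus $\iota$ identifies $\qq(\zeta)$ with $H_1(\Gamma, \qq)$.

If $Z$ is active and $\lambda \neq 0$, then $\iota_Z\lambda \neq 0$. By (\ref{eq key}) and the genericity of $(w, w')$, we then have $D_Z(\iota\lambda) \neq 0$. So \emph{$D_Z$ is injective for every active $Z$}. In particular, an active vertex lies on every embedded circle in $\Gamma$.

\subsection{The case $h \geq 2$}

Let $Z$ be active. Since $Q$ is simple by Proposition \ref{prop factors}(a), we have $q_Z = n_{h - 1}$. By (\ref{eq budget}) we have $g(Z) - q_Z \leq h - 1$, so $Z$ is defined over $k$ by (\ref{eq numerical}).

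An embedded circle in $\Gamma$ has the form $\iota\lambda$ with $\lambda \neq 0$, and $D_Z(\iota\lambda)$ is a difference of two points. Proposition \ref{prop difference} gives a nonconstant morphism $\varphi : W_0 \to Z$ with $\varphi_* = \pm\iota_Z\lambda$. As $\varphi_*$ is surjective, $g(Z) = n_{h - 1}$. This is less than $g(W_0) = n_{h - 1} + h - 1$, so $\deg\varphi \geq 2$. The Riemann--Hurwitz formula gives $n_{h - 1} + h - 2 \geq 2(n_{h - 1} - 1)$, that is, $n_{h - 1} \leq h$. This contradicts (\ref{eq numerical}).

\subsection{The case $h = 1$}

In this case a morphism $W_0 \to Z$ can exist, and the contradiction will come from the monodromy pairing.

We have $Q = J(W_0)$, and $Q \to \prod_Z J(Z)$ is an isogeny. The graph $\Gamma$ has first Betti number $p - 1 \geq 2$. It therefore contains a theta graph or two circles with at most one common point, so at most two vertices lie on all of its circles. Since $n_0 \geq 7$, some active $Z$ has genus at least $4$. It is defined over $k$ because $q_Z = g(Z)$.

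Proposition \ref{prop difference} applies to any two half-edges at $Z$ in the same class. It shows that one of them depends only on $w$ and the other only on $w'$. Hence no class has three elements. Since $D_Z$ has rank $p - 1$, exactly $p - 1$ classes have two elements. These classes give embedded circles $\iota\lambda_1, \dots, \iota\lambda_{p - 1}$, any two of which meet only at $Z$.

It follows that $Z$ is the only active vertex. So $\iota_Z$ is an isogeny and $g(Z) = g(W_0)$. The morphisms $\varphi_i : W_0 \to Z$ with $\iota_Z\lambda_i = \pm\varphi_{i*}$ are thus isomorphisms. The element $\lambda_1^{-1}\lambda_i = \pm(\varphi_1^{-1}\varphi_i)_*$ of $\qq(\zeta)$ has finite order, so
\[
\lambda_i = \pm\zeta^{j_i}\lambda_1 \qquad (1 \leq i \leq p - 1).
\]
The exponents $j_i \in \zz/p\zz$ are distinct, because the $\lambda_i$ are linearly independent.

Let $\langle \cdot, \cdot \rangle$ be the monodromy pairing on $\Lambda(P)$ for the polarization pulled back from $J(C)$. Our circles have no edges in common, so the $\lambda_i$ are pairwise orthogonal. By Proposition \ref{prop factors}(a), $\End^0(P) = \qq(\zeta)$. The Rosati involution is positive, so it is complex conjugation, and $\zeta$ is an isometry.

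The differences of the $p - 1$ exponents $j_i$ exhaust the nonzero elements of $\zz/p\zz$. Hence $\langle \lambda_1, \zeta^j\lambda_1 \rangle = 0$ for $1 \leq j \leq p - 1$, and
\[
\langle \lambda_1, \lambda_1 \rangle = \big\langle \lambda_1, (1 + \zeta + \dots + \zeta^{p - 1})\lambda_1 \big\rangle = 0.
\]
This contradicts positive definiteness and proves Theorem \ref{thm cyclic}. \qed

\section{Proof of Theorem \ref{thm general}} \label{sec general}

Fix $d \geq 7$ and $r$, and put $h_1 = d!\,(d! + 1)$. We first reduce to the setting of \S\ref{sec degeneration}.

\begin{lemma} \label{lemma stabilization}
Every family of covers of degree $d$ with base genus $h > h_1$ is a stabilization.
\end{lemma}

\begin{proof}
Dunfield and Thurston \cite[Proposition 6.16]{DT} prove that an unramified Galois cover of a closed surface, whose genus exceeds the order of the group, is trivial over some embedded one-holed torus.

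Choose standard handle generators $x_i, x_i'$ for the fundamental group of the punctured base. Consider the monodromies in $G$ of the $h + 1$ products $\prod_{i \leq j}[x_i, x_i']$, for $0 \leq j \leq h$. Since $\#G \leq d!$, two of them agree for indices $j_1 < j_2$ with $j_2 - j_1 > \#G$. The subsurface carrying the handles $j_1 + 1, \dots, j_2$ then has trivial boundary monodromy. Cap it with a disc and apply the quoted result. After an isotopy that moves the resulting torus off the disc, we have a handle of $Y$ over which the cover is trivial.
\end{proof}

There are finitely many families with invariants $d, r, h_1$. It therefore suffices to fix one of them and to prove that its stabilizations satisfy $b_h = h$ for large $h$. Below, all implied constants depend only on this family. The main step is the following.

\begin{prop} \label{prop step}
For all sufficiently large $h$, if $b_h < h$, then $b_{h - 1} \leq b_h - 2$.
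\end{prop}

We keep the notation of \S\ref{sec degeneration}. By (\ref{eq budget}), it is enough to derive a contradiction from the assumptions
\[
b_h \leq h - 1, \qquad \delta \leq 1, \qquad h \text{ sufficiently large},
\]
which are in force in the next three lemmas.

Put $m = h - h_1$. Every active vertex has $q_Z \geq m$, by Proposition \ref{prop factors}(b). We have $g(W_0) = O(h)$. The curve $Y_0$ is generic of genus $h - 1$, so $\End(J(Y_0)) = \zz$ and
\begin{equation} \label{eq gon}
\gon(W_0) \geq \gon(Y_0) \geq h/2.
\end{equation}
Finally, $\dim H_1(\Gamma, \qq) \leq d$, so for each $Z$ at most $2d$ points occur in the divisors $D_Z(\gamma)$.

\begin{lemma} \label{lemma good vertex}
Some active $Z$ is defined over $k$ and has $\gon(Z) > 4d$.
\end{lemma}

\begin{proof}
Suppose that $q_Z \leq 5(g(Z) - q_Z) + 1$ for all active $Z$. Then $(1 - 1/m)q_Z \leq 5(g(Z) - q_Z)$. Summing over $Z$ and using (\ref{eq budget}) gives $(1 - 1/m)n_{h - 1} \leq 5(h - 1)$. But $n_{h - 1} \geq (d - 1)(h - 2) \geq 6(h - 2)$ by Riemann--Hurwitz, so this fails for large $h$. Hence some active $Z$ is defined over $k$.

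If $\gon(Z) \leq 4d$, apply Proposition \ref{prop gonality} to (\ref{eq key}), with $\lambda = e$, $M = 2d$ and $q = q_Z \geq m$. It gives $\gon(W_0) = O(1)$, contradicting (\ref{eq gon}).
\end{proof}

Fix such a $Z$. Among the points that occur in the divisors $D_Z(\iota\lambda)$ for $\lambda \in \Lambda(P)$, let $S$ be the set of those that depend on $w$, and $S'$ the set of those that depend on $w'$. By Lemma \ref{lemma differentiate}(b), we have $S \subset Z(L_w)$ and $S' \subset Z(L_{w'})$, so the two sets are disjoint. Let $E_\lambda$ and $E'_\lambda$ be the parts of $D_Z(\iota\lambda)$ supported on $S$ and $S'$. The same lemma gives
\begin{equation} \label{eq E}
\sum_{a \in S} E_\lambda(a) \, a^*\omega = w^*(\iota_Z\lambda)^*\omega \qquad \text{for all } \omega \in H^0(Z, \Omega^1).
\end{equation}

\begin{lemma} \label{lemma orbit}
We have $\delta = 1$. The set $S$ is a single orbit of $\Gal(L_w/k(y))$ and consists of $k(w)$-points. Every $E_\lambda$ has degree $0$.
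\end{lemma}

\begin{proof}
Any $4d$ distinct points of $Z$ impose independent conditions on differentials. So (\ref{eq E}) shows that $E_\lambda = 0$ if and only if $\iota_Z\lambda = 0$, and the same holds for $E'_\lambda$. The three linear maps sending $\lambda$ to $E_\lambda$, to $E'_\lambda$ and to $E_\lambda + E'_\lambda$ therefore have the same rank $\rho \geq 1$.

Let $\tau \in \Gal(L_w/k(y))$. Then $\tau w = g_\tau w$ for a unique $g_\tau \in G$, and every element of $G$ arises in this way. Apply $\tau$ to (\ref{eq E}), and compare the result with (\ref{eq E}) for $\lambda g_\tau$. The right sides agree, and at most $4d$ points are involved on the left. Hence
\begin{equation} \label{eq galois}
\tau E_\lambda = E_{\lambda g_\tau}.
\end{equation}
In particular $S$ is Galois-stable, and the degree of $E_{\lambda g}$ on a given orbit is independent of $g$. Since $e e_G = 0$, we have $\sum_{g \in G} \lambda g = 0$. So $E_\lambda$ has degree $0$ on each orbit, and $\#S$ is at least $\rho$ plus the number of orbits. By symmetry, $\#S' \geq \rho + 1$.

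Now restrict all the divisors $D_Z(\gamma)$, for $\gamma \in H_1(\Gamma, \qq)$, to $S \cup S'$. The resulting space has dimension at most $\rho + \delta$. A class that meets $S \cup S'$ in $j \geq 1$ points has at least two elements. It contributes $j$ to this dimension if it is not contained in $S \cup S'$, and $j - 1 \geq j/2$ if it is. Therefore
\[
\rho + 1 \leq \tfrac{1}{2}(\#S + \#S') \leq \rho + \delta \leq \rho + 1.
\]
Thus $\delta = 1$, the set $S$ is one orbit of size $\rho + 1 \geq 2$, and every divisor of degree $0$ on $S$ is some $E_\lambda$. If $\tau$ fixes $w$, then by (\ref{eq galois}) it fixes all these divisors, and so it fixes each point of $S$.
\end{proof}

\begin{lemma} \label{lemma cover}
We have $g(Z) - q_Z \geq h - 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma orbit}, the field of definition over $k(y)$ of a point of $S$ is the function field of a cover $\pi : Y' \to Y_0$ dominated by $W_0$. This point defines a nonconstant morphism $\varphi : Y' \to Z$ which maps $\pi^{-1}(y)$ bijectively onto $S$. In particular $(\pi, \varphi) : Y' \to Y_0 \times Z$ is birational onto its image. Since $g(Z) \geq m$, we have $\deg\varphi \leq (g(W_0) - 1)/(m - 1) = O(1)$.

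We claim that $\varphi$ is an isomorphism. If it is not, then $Y' \times_Z Y'$ contains an irreducible curve other than the diagonal. Let $T \subset Y_0 \times Y_0$ be its image. The curve $T$ dominates both factors with degree $O(1)$, and it is not the diagonal because $(\pi, \varphi)$ is birational onto its image.

Write $T(y) = y_1 + \dots + y_n$, where $n = O(1)$. The points $y_i$ are distinct, nonconstant and different from $y$. Since $\End(J(Y_0)) = \zz$, there is an integer $v$ such that the class of $T(y) + vy$ is defined over $k$. Hence $\sum_i y_i^*\eta + v \, y^*\eta = 0$ for all $\eta \in H^0(Y_0, \Omega^1)$. These $n + 1$ points impose dependent conditions on differentials, so $\gon(Y_0) \leq n + 1$. This contradicts (\ref{eq gon}) and proves the claim.

We may now identify $Z$ with $Y'$. The divisor $E_e$ has degree $0$ and is supported on $\pi^{-1}(y)$. Taking $\lambda = e$ and $\omega = \pi^*\eta$ in (\ref{eq E}) shows that $\pi_*\iota_Z = 0$. So $\iota_Z(Q)$ lies in the kernel of the surjection $\pi_* : J(Z) \to J(Y_0)$, and it has codimension at least $h - 1$ in $J(Z)$.
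\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop step})]
By (\ref{eq budget}) and Lemmas \ref{lemma orbit} and \ref{lemma cover}, we have $b_h \geq \delta + g(Z) - q_Z \geq h$. This contradicts the assumption $b_h \leq h - 1$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm general})]
Choose $h_2 \geq h_1$ such that Proposition \ref{prop step} holds for all $h > h_2$, and put $\epsilon_h = h - b_h$. For $h > h_2$, the proposition says that $\epsilon_h \geq 1$ implies $\epsilon_{h - 1} \geq \epsilon_h + 1$. By iteration, $\epsilon_h \geq 1$ implies $h_2 \geq \epsilon_{h_2} \geq h - h_2 + 1$. Hence $\epsilon_h = 0$ for all $h \geq 2h_2$.
\end{proof}

\end{document}
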